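\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[A sharp blowup criterion for interacting SDEs]{A sharp criterion for instantaneous blowup of interacting SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study interacting SDEs on $\Z^d$ with linear multiplicative noise and a nonnegative drift $b$. Under the finite Osgood condition, a bounded initial profile $U_0$ leads to instantaneous everywhere blowup if and only if $\sum_x\exp(-\lambda\log^2U_0(x))=\infty$ for every $\lambda>0$. When this fails we find the longest possible lifespan. We also show that Osgood's condition is not necessary: for finite range interactions and non-decreasing $b(u)/u$, we characterize all pairs $(b,U_0)$ which blow up instantaneously.
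\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system of interacting stochastic differential equations
\be\tag{ISDE}\label{eq:ISDE}
dU_t(x)=(\mathscr LU_t)(x)\,dt+b(U_t(x))\,dt+U_t(x)\,dB_t(x),\qquad x\in\Z^d,
\ee
driven by independent standard Brownian motions $B(x)$. Throughout, $U_0$ is deterministic, bounded and nonnegative, and $b:[0,\infty)\to[0,\infty)$ is locally Lipschitz with $b(0)=0$. The operator
\[(\mathscr Lg)(x)=\sum_yp(y-x)\,[g(y)-g(x)]\]
generates a rate one random walk whose step distribution $p$ is {\it irreducible}: every point of $\Z^d$ is a finite sum of points in the support of $p$. We say that $b$ satisfies {\it Osgood's condition} if
\be\label{eq:osgood}\int_h^\infty\frac{du}{b(u)}<\infty\quad\text{for some }h>0.\ee

Fix globally Lipschitz functions $0\le b_1\le b_2\le\dots\le b$ with $b_J=b$ on $[0,J]$. With $b_J$ in place of $b$, the system has a unique solution $U^{(J)}$ whose second moments are bounded on bounded time intervals, uniformly in $x$ \cite{SS,GJKS}. These solutions increase with $J$, and the {\it minimal solution} of \eqref{eq:ISDE} is
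\[U_t(x):=\lim_{J\to\infty}U^{(J)}_t(x)\in[0,\infty].\]
Our results hold for every choice of $(b_J)$. For non-decreasing $b$, the choice $b_J=b(\cdot\wedge J)$ is the one made in \cite{JO}. The {\it blowup time} is
\[\tau:=\inf\{t:\ U_t(x)=\infty\text{ for some }x\}.\]
Corollary \ref{cor:spread} below shows that $U_t(x)=\infty$ for {\it all} $t>\tau$ and {\it all} $x$. Thus $\tau=0$ means instantaneous everywhere blowup.

Joseph and Ovhal \cite[Theorem 1]{JO} proved that $\tau=0$ a.s.\ in the following situation. The dimension is one, and $p$ is symmetric with finite range. The drift is non-decreasing, satisfies \eqref{eq:osgood}, and has $\liminf_{u\to\infty}b(u)/u>1$. The profile is even, decreases to $0$ on $[0,\infty)$, and satisfies
\be\label{eq:JO}\lim_{|x|\to\infty}\frac{|\log U_0(x)|}{\sqrt{\log|x|}}=0.\ee
Our first result replaces this by a necessary and sufficient condition. Define
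\be\label{eq:T0}
T_0:=\inf\Big\{s>0:\ \sum_{x\in\Z^d}\exp\Big(-\frac{\log^2U_0(x)}{2s}\Big)=\infty\Big\}.
\ee
Here and below $\inf\emptyset=\infty$, and sites with $U_0(x)=0$ contribute nothing to such sums.

\begin{theorem}\label{thm:osgood}
Suppose that $b$ satisfies \eqref{eq:osgood}. Then $\tau\le T_0$ a.s. If $T_0>0$, then $\tau>0$ a.s., and $\bP(\tau>T)>0$ for every $T<T_0$. In particular, instantaneous everywhere blowup has probability one if
\[\sum_{x\in\Z^d}\exp\big(-\lambda\log^2U_0(x)\big)=\infty\quad\text{for every }\lambda>0,\]
and probability zero otherwise.
\end{theorem}

\begin{remark}\label{rem:radial}
No monotonicity of $b$ or $U_0$ is assumed, and no symmetry or moment condition on $p$. For example, the indicator of any infinite set, however sparse, blows up instantaneously. If $U_0(x)=u(|x|)$ with $u$ non-increasing, then (see Section \ref{sec:proofs})
\be\label{eq:radial}T_0=\liminf_{r\to\infty}\frac{\log^2u(r)}{2d\log r}.\ee
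So for such profiles the exact condition is \eqref{eq:JO} with $\liminf$ in place of $\lim$. A nonconstant symmetric walk on $\Z$ is irreducible on each coset of some $m\Z$. Applying Theorem \ref{thm:osgood} to each coset, we recover the theorem of \cite{JO} for reducible walks as well.
\end{remark}

One might expect \eqref{eq:osgood} to be necessary for blowup. It is not, because a value of size about $|x|^{|x|}$ at a distant site $x$ is already felt at the origin. For $t\ge0$ let
\[h_t(x):=\inf\Big\{h\ge1:\ \int_h^{|x|^{|x|}}\frac{du}{b(u)}\le t\Big\},\]
with $0^0=1$. This is the lowest level $h\ge1$ from which the ODE $\dot u=b(u)$ reaches $|x|^{|x|}$ by time $t$. Put
\be\label{eq:Tstar}
\Sigma(s,t):=\sum_{x\in\Z^d}\exp\Big(-\frac1{2s}\log^2\frac{h_t(x)}{U_0(x)}\Big),\qquad
T_*:=\inf\{s+t:\ s,t>0,\ \Sigma(s,t)=\infty\}.
\ee
Under \eqref{eq:osgood}, $h_t$ is bounded for each $t>0$, and so $T_*=T_0$.

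\begin{theorem}\label{thm:general}
Suppose that $p$ has finite range, that $b(u)/u$ is non-decreasing, and that \eqref{eq:osgood} fails. There is a constant $C$, depending only on $p$, such that
\[C^{-1}T_*\le\tau\le CT_*\quad\text{a.s.}\]
If moreover $b(u)/(u\log u)\to\infty$ as $u\to\infty$, then $\tau=T_*$ a.s.
\end{theorem}

Together the two theorems cover every finite range walk, every bounded profile, and every drift with $b(u)/u$ non-decreasing, in particular every convex drift. In all these cases {\it instantaneous everywhere blowup occurs if and only if $T_*=0$}. For regularly decaying profiles, the contributions of $U_0$ and $b$ separate.

\begin{corollary}\label{cor:time}
Assume all the hypotheses of Theorem \ref{thm:general}, including $b(u)/(u\log u)\to\infty$. If $\log^2U_0(x)/(2d\log|x|)\to\alpha\in[0,\infty)$ as $|x|\to\infty$, then almost surely
\[\tau=\alpha+\liminf_{r\to\infty}\int_{\exp\sqrt{\log r}}^{\exp r}\frac{du}{b(u)}.\]
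\end{corollary}

\begin{remark}\label{rem:example}
Let $\Pi=1$ on $[0,1]$ and $\Pi(u)=u\,\Pi(\log u)$ for $u>1$. Thus $\Pi(u)=u\cdot\log u\cdot\log\log u\cdots$, where all factors larger than $1$ are kept. The function $\ell(u)=\int_0^udv/\Pi(v)$ satisfies $\ell(e^u)=\ell(u)+1$. Hence $\ell$ is unbounded, and
\[\ell(e^r)-\ell\big(e^{\sqrt{\log r}}\big)=1+\ell(\log\log r)-\ell\big(\tfrac12\log\log r\big)\longrightarrow1.\]
Let $p$ have finite range and let $U_0$ satisfy \eqref{eq:JO}, for instance $U_0\equiv1$. Take $b(u)=u$ on $[0,1]$. Corollary \ref{cor:time} gives
\[\tau=1\ \text{ if }b=\Pi\text{ on }[1,\infty),\qquad\qquad\tau=0\ \text{ if }b=\Pi\cdot\ell\text{ on }[1,\infty).\]
Neither drift satisfies \eqref{eq:osgood}. If only a fixed number of the factors of $\Pi$ is kept, then $\tau=\infty$.
\end{remark}

It is natural to ask whether the criterion $T_*=0$ is valid for every non-decreasing drift. The answer is no.

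\begin{theorem}\label{thm:step}
For every $p$ there is a non-decreasing drift $b$ which violates \eqref{eq:osgood} and has the following properties.
\begin{enumerate}[(a)]
\item If $U_0\not\equiv0$, then $\bP(\tau\le t)>0$ for every $t>0$.
\item If $U_0(x)$ does not tend to $0$ as $|x|\to\infty$, then $\tau=0$ a.s.
\end{enumerate}
\end{theorem}

To see that this contradicts the criterion, note that $h_t(x)\to\infty$ as $|x|\to\infty$ when \eqref{eq:osgood} fails. Choose distinct sites $x_k$ with $\log h_k(x_k)\ge k$. The indicator of $\{x_1,x_2,\dots\}$ then has $T_*=\infty$ but $\tau=0$. The finite range assumption in Theorem \ref{thm:general} cannot be dropped either (Remark \ref{rem:long}). We do not give a criterion for drifts violating \eqref{eq:osgood} when one of these two assumptions fails.

Most earlier work concerns the stochastic heat equation in continuous space. On an interval with additive noise, Fern\'andez Bonder and Groisman \cite{FG} showed that \eqref{eq:osgood} forces blowup, and Foondun and Nualart \cite{FN} proved the converse. See \cite{DKZ,JO2,SZ} for multiplicative noise. On $\R$, Foondun, Khoshnevisan and Nualart \cite{FKN} obtained instantaneous everywhere blowup under \eqref{eq:osgood} for noise coefficients bounded away from $0$ and $\infty$. After treating the lattice in \cite{JO}, Joseph and Ovhal \cite{JO2} proved instantaneous explosion on $\R$ for a class of unbounded coefficients, under \eqref{eq:osgood} and with $u_0\equiv1$. For the equation without drift, Chen, Khoshnevisan and Kim \cite{CKK} showed that the decay rate of the profile decides whether the solution is bounded at all times, only at small times, or at no positive time. The cases $T_0=\infty$, $0<T_0<\infty$ and $T_0=0$ mirror their trichotomy.

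Suppose now that \eqref{eq:osgood} fails. Chen, Foondun, Huang and Salins \cite{CFHS} proved global existence on $\R^d$ for data in $L^q\cap L^\infty$, $q<\infty$. They assume that $b$ has a majorant $\bar b$ which violates \eqref{eq:osgood} and has $\bar b(u)/u$ non-decreasing. For additive noise on $\R^d$, Salins \cite{Sal} proved global existence under a double exponential bound on the flow of the ODE. He expected that some bound of this kind is needed, and left a counterexample open. Corollary \ref{cor:time} confirms the analogous statement for \eqref{eq:ISDE} and locates the threshold.

The proofs have three ingredients. The first is a comparison with a one-dimensional SDE, followed by the transport of a large value to other sites. This plan is due to \cite{JO}. We carry it out by variation of constants rather than by splitting. This bounds $U$ from below by {\it independent} diffusions from time $0$ onwards, so that the Borel--Cantelli lemma gives sharp upper bounds on $\tau$. The second ingredient is a supermartingale which keeps $U$ bounded before $T_0$. It rests on a convexity argument of the kind used by Cox, Fleischmann and Greven \cite{CFG}. The third is needed for Theorem \ref{thm:general}, where $U_t$ can be finite but unbounded. We trace the value at the origin backwards in time along a lattice path, and show that this path cannot start far away.

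Section \ref{sec:SDE} treats the one-dimensional SDE, and Section \ref{sec:finite} contains the comparison and transport estimates. The supermartingale is built in Section \ref{sec:bounded} and the backward path in Section \ref{sec:path}. Theorems \ref{thm:osgood} and \ref{thm:general} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:step} in Section \ref{sec:step}.

\textbf{Notation:} We write $|x|$ for the Euclidean norm and $(\mathcal F_t)$ for the usual filtration of the Brownian motions. We set
\[f(y):=e^{-y}b(e^y),\qquad\cE_{s,t}(x):=\exp\Big(B_t(x)-B_s(x)-\frac32(t-s)\Big).\]
Note that $\int_h^wdu/b(u)=\int_{\log h}^{\log w}dy/f(y)$.

\section{The underlying SDE}\label{sec:SDE}

If we discard all the mass which a site receives through $\mathscr L$, we are left with
\be\label{eq:X}dX_t=\big(b(X_t)-X_t\big)\,dt+X_t\,dB_t.\ee
Write $\bP_u$ when $X_0=u>0$. The process $Y=\log X$ solves $dY_t=(f(Y_t)-\frac32)\,dt+dB_t$. Since $f\ge0$, it can only explode to $+\infty$, and we put $X=\infty$ from the explosion time onwards. The aim of this section is the following bound, whose constant does not depend on $b$.

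\begin{proposition}\label{prop:SDE}
Let $s,t>0$ and $T>s+t$. There is $c=c(s,t,T)>0$ such that, whenever $u>0$, $0<h\le w\le\infty$ and $\int_h^wdv/b(v)\le t$,
\[\bP_u\Big(\sup_{v\le T}X_v\ge w\Big)\ge c\exp\Big(-\frac{\log^2(h/u)}{2s}\Big).\]
\end{proposition}

We first deal with starting points well above $h$.

\begin{lemma}\label{lem:climb}
For $0<t<t'$ there are $A,c_1>0$, depending only on $t$ and $t'$, with the following property. If $\zeta\le n<\infty$, $\int_\zeta^ndy/f(y)\le t$ and $Y_0\ge\zeta+A$, then $Y$ visits $[n,\infty)$ by time $t'$ with probability at least $c_1$.
\end{lemma}

\begin{proof}
We may assume $Y_0<n$. Let $\bQ$ be the Girsanov measure under which $W_v=B_v-\frac32v$, $v\le t'$, is a Brownian motion. Let $\phi\ge0$ solve $\frac12\phi'+f\phi=1$ on $[\zeta,n]$ with $\phi(\zeta)=0$. Multiplying this equation by $\phi$ and integrating gives $\int_\zeta^nf\phi^2\le\int_\zeta^n\phi$. By the Cauchy--Schwarz inequality,
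\[\Big(\int_\zeta^n\phi\Big)^2\le\int_\zeta^nf\phi^2\cdot\int_\zeta^n\frac1f\le t\int_\zeta^n\phi .\]
So $\Phi(y)=\int_\zeta^y\phi$ takes values in $[0,t]$ on $[\zeta,n]$.

Let $\rho$ be the exit time of $Y$ from $(\zeta,n)$. It\^o's formula gives
\[\E_\bQ[\rho\wedge t']=\E_\bQ\Phi(Y_{\rho\wedge t'})-\Phi(Y_0)\le t,\]
and therefore $\bQ(\rho<t')\ge1-t/t'$. As $f\ge0$, an exit at $\zeta$ before time $t'$ requires $\min_{v\le t'}W_v\le-A$. Choose $A$ so that this has $\bQ$-probability at most $\frac12(1-t/t')$. The event $E=\{\rho<t',\,Y_\rho=n\}$ then has $\bQ(E)\ge\frac12(1-t/t')$. Finally,
\[\bQ(E)^2\le\bP(E)\,\E\big[(d\bQ/d\bP)^2\big]=e^{9t'/4}\,\bP(E).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:SDE}]
It suffices to treat $w<\infty$, since we can then let $w\uparrow\infty$. Write $T=s'+t'$ with $s'>s$ and $t'>t$, and take $A,c_1$ from Lemma \ref{lem:climb}. Let $a=|\log(h/u)|$. Since $Y_{s'}\ge\log u+B_{s'}-\frac32s'$,
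\[\bP_u(Y_{s'}\ge\log h+A)\ge\bP\big(B_{s'}\ge a+A+\tfrac32s'\big)\ge c_2\,e^{-a^2/(2s)}.\]
Here $c_2>0$ does not depend on $a$, because $s'>s$. Now use the Markov property at time $s'$, and Lemma \ref{lem:climb} with $\zeta=\log h$ and $n=\log w$.
\end{proof}

\section{The finite systems}\label{sec:finite}

For a finite set $\Lambda\subset\Z^d$, let $V^{J,\Lambda}$ solve \eqref{eq:ISDE} on $\Lambda$ with drift $b_J$, and let it vanish outside $\Lambda$. By It\^o's formula, $V=V^{J,\Lambda}$ satisfies, for $x\in\Lambda$ and $s\le t$,
\be\label{eq:voc}
V_t(x)=\cE_{s,t}(x)V_s(x)+\int_s^t\cE_{v,t}(x)\Big[\sum_yp(y-x)V_v(y)+b_J(V_v(x))\Big]dv .
\ee
Thus the functions $V_t(x)/\cE_{0,t}(x)$ solve, path by path, a finite cooperative system of ODEs. By the comparison principle for such systems, $V^{J,\Lambda}$ is nonnegative and is non-decreasing in $\Lambda$, in the drift and in the initial profile.

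For fixed $J$, Gronwall's inequality bounds its second moments uniformly in $x$ and $\Lambda$. The increasing limit as $\Lambda\uparrow\Z^d$ is therefore finite and satisfies \eqref{eq:voc} on $\Z^d$. By uniqueness it is $U^{(J)}$. Consequently, with $\Lambda_J=\{|x|\le J\}$ and $V^J:=V^{J,\Lambda_J}$, almost surely
\[V^J_t(x)\uparrow U_t(x)\quad\text{for all }t\text{ and }x .\]
By \eqref{eq:voc} we have $U_t(x)\ge\cE_{v,t}(x)U_v(x)$ for all $v\le t$. Hence
\be\label{eq:sup}\sup_{v\le t}U_v(x)=\infty\quad\Longrightarrow\quad U_t(x)=\infty .\ee
With the convention $b(\infty)=\infty$, Fatou's lemma and \eqref{eq:sup} give
\be\label{eq:super}
U_t(x)\ge\cE_{s,t}(x)U_s(x)+\int_s^t\cE_{v,t}(x)\Big[\sum_yp(y-x)U_v(y)+b(U_v(x))\Big]dv .
\ee

\subsection{Comparison with the underlying SDE}
Let $X(x)$ solve \eqref{eq:X} with Brownian motion $B(x)$ and initial value $U_0(x)$. These processes are {\it independent}. Until it reaches $J$, the process $X(x)$ satisfies \eqref{eq:voc} with the nonnegative sum over $y$ removed. Up to that time it lies below $V^J(x)$, provided $|x|\le J$. Letting $J\to\infty$, we obtain
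\be\label{eq:compare}\sup_{t\le T}U_t(x)\ge\sup_{t\le T}X_t(x)\quad\text{for all }T\text{ and }x.\ee

\subsection{Transport between sites}

\begin{lemma}\label{lem:chain}
Let $x=x_0,x_1,\dots,x_k=y$ satisfy $p(x_{i+1}-x_i)\ge q>0$, and let $s<t$. Put $\gamma=\min_i\min_{s\le u\le v\le t}\cE_{u,v}(x_i)$. Then
\[U_t(x)\ge\gamma^{k+1}\,\frac{q^k(t-s)^k}{k!}\,U_s(y).\]
\end{lemma}

\begin{proof}
By \eqref{eq:super} and induction on $j$, we have $U_v(x_{k-j})\ge\gamma^{j+1}q^j(v-s)^jU_s(y)/j!$ for all $v\in[s,t]$.
\end{proof}

\begin{corollary}\label{cor:spread}
\begin{enumerate}[(a)]
\item Almost surely, for all $s<t$ and all $x,y$,
\[U_t(x)\ge\Gamma_{s,t}(x,y)\,U_s(y).\]
Here $\Gamma_{s,t}(x,y)>0$ is a function of the Brownian increments on $[s,t]$ which does not depend on $b$ or $U_0$. The law of the family $\Gamma$ is invariant under shifts of space and time. In particular, $U_t\equiv\infty$ for all $t>\tau$.
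\item There is a constant $L$, depending only on $p$, such that for $0<T<T'$, almost surely
\[U_{T'}(0)\ge|z|^{-L|z|}\sup_{s\le T}U_s(z)\quad\text{for all but finitely many }z.\]
\end{enumerate}
\end{corollary}

\begin{proof}
Write each of the $2d$ unit vectors as a sum of points in the support of $p$. By concatenation we find $q,L_0>0$ and, for each $x,y$, a chain as in Lemma \ref{lem:chain} with $k\le L_0|y-x|$, whose steps depend only on $y-x$. This proves (a).

For (b), take the chain from $0$ to $z$ and compute $\gamma$ over the interval $[0,T']$. A union bound gives $\bP(\gamma<1/|z|)\le C|z|\exp(-c\log^2|z|)$, which is summable in $z$. So for all but finitely many $z$, and all $s\le T$, the factor in Lemma \ref{lem:chain} is at least
\[|z|^{-k-1}\big(q(T'-T)/k\big)^k\ge|z|^{-3L_0|z|}.\qedhere\]
\end{proof}

\section{Boundedness of the interacting SDEs}\label{sec:bounded}

In this section $b$ and $p$ only satisfy the standing assumptions. Let $K=\|U_0\|_\infty+1$, and choose $\kappa\ge0$ with $b(u)\le\kappa u$ on $[0,K+1]$. We study the events
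\[A_t:=\{U_v(x)\le K+1\text{ for all }v\le t\text{ and all }x\}.\]
Let $\varphi(u)=(u-K)_+^3$ and
\[\Psi(t,u):=\E\,\varphi\big(u\,e^{B_t+(\kappa-1/2)t}\big),\qquad t,u\ge0 .\]
This function is $C^{1,2}$. It is convex and non-decreasing in $u$, vanishes at $u=0$, and solves
\be\label{eq:PDE}\partial_t\Psi=\kappa u\,\partial_u\Psi+\tfrac12u^2\,\partial_u^2\Psi .\ee
In particular $\Psi$ is non-decreasing in $t$, and $\Psi(t,\cdot)\ge\varphi$.

\begin{lemma}\label{lem:super}
Fix $T>0$ and let $S_s=\sum_x\Psi(T-s,U_s(x))$. For $0\le s\le T$,
\[\E[\one_{A_s}S_s]\le S_0,\qquad\bP(A_s\setminus A_T\mid\mathcal F_s)\le\one_{A_s}S_s .\]
The same holds if a drift $-m(x)U_t(x)$, with $m\ge0$ bounded, is added to \eqref{eq:ISDE}.
\end{lemma}

\begin{proof}
Let $S^J_t=\sum_{x\in\Lambda_J}\Psi(T-t,V^J_t(x))$ and $\rho_J=\inf\{t:\max_xV^J_t(x)>K+1\}$. Suppressing the time arguments, we get from convexity that
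\[\sum_{x\in\Lambda_J}\partial_u\Psi(V^J(x))\,(\mathscr LV^J)(x)\le\sum_{x\in\Lambda_J}\sum_yp(y-x)\big[\Psi(V^J(y))-\Psi(V^J(x))\big]\le0 .\]
The last step uses $\sum_xp(y-x)=1$ and $\Psi(V^J(y))=0$ for $y\notin\Lambda_J$. Before $\rho_J$ we also have $b_J(V^J)\le\kappa V^J$. It\^o's formula and \eqref{eq:PDE} now show that $S^J_{t\wedge\rho_J}$, $t\le T$, is a bounded nonnegative supermartingale. An additional nonpositive drift does not affect this, since $\partial_u\Psi\ge0$.

On $A_s$ we have $\rho_J\ge s$ and $S^J_s\uparrow S_s$. Monotone convergence gives the first inequality. On $\{\rho_J<T\}$ we have $S^J_{T\wedge\rho_J}\ge\varphi(K+1)=1$. Hence $\bP(\rho_J<T\mid\mathcal F_s)\le S_s$ on $A_s$. The events $\{\rho_J<T\}$ increase to $A_T^c$, which gives the second inequality.
\end{proof}

\begin{proposition}\label{prop:bounded}
Suppose $T_0>0$. Then $\bP(A_\delta)\to1$ as $\delta\downarrow0$, and $\bP(A_T)>0$ for every $T<T_0$.
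\end{proposition}

\begin{proof}
Fix $0<T<T'<T_0$ and $r>1$ with $rT<T'$. By H\"older's inequality, for $0<u\le K$,
\[\Psi(T,u)\le C\,\bP\big(B_T>\log(K/u)-\kappa T\big)^{1/r}\le C'\exp\Big(-\frac{\log^2u}{2T'}\Big).\]
Therefore $S_0=\sum_x\Psi(T,U_0(x))<\infty$. Lemma \ref{lem:super}, with $s=0$ and $\delta$ in place of $T$, gives $\bP(A_\delta^c)\le\sum_x\Psi(\delta,U_0(x))$. As $\delta\downarrow0$, this tends to $\sum_x\varphi(U_0(x))=0$ by dominated convergence.

For the second claim, fix $\delta\in(0,T)$ with $\bP(A_\delta)>0$. For an integer $m\ge1$, let $U^m$ be the minimal solution driven by the paths $B_t(x)-mt\one_{\{|x|\le m\}}$. Define $A^m_t$ and $S^m_t$ accordingly. This change adds the drift $-m\one_{\{|x|\le m\}}U^m_t(x)$ to the equation. So $U^m\le U$ and $A_\delta\subset A^m_\delta$. On $A_\delta$, formula \eqref{eq:voc} gives, for $m\ge|x|$,
\[U^m_\delta(x)\le Ke^{-m\delta}\cE_{0,\delta}(x)+(1+\kappa)(K+1)\int_0^\delta e^{-m(\delta-v)}\cE_{v,\delta}(x)\,dv .\]
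The right side tends to $0$ as $m\to\infty$. Each term of $S^m_\delta$ is at most the corresponding term of $S_\delta$, and $\E[\one_{A_\delta}S_\delta]\le S_0<\infty$. By dominated convergence, $\E[\one_{A_\delta}S^m_\delta]\to0$. Lemma \ref{lem:super} for $U^m$ now yields
\[\bP(A^m_T)\ge\bP(A_\delta)-\E[\one_{A_\delta}S^m_\delta]>0\]
for large $m$. Only finitely many Brownian motions were shifted, so the Cameron--Martin theorem gives $\bP(A_T)>0$.
\end{proof}

\section{The backward path}\label{sec:path}

In this section we assume that $p$ is supported in $\{|z|\le R\}$, that $f$ is non-decreasing, and that \eqref{eq:osgood} fails. We also assume that $b\not\equiv0$ and that $U_0>0$ everywhere. Write
\[n(z):=|z|\log|z|,\qquad\zeta_t(z):=\log h_t(z).\]
Fix $t>0$. Since \eqref{eq:osgood} fails, $\zeta_t(z)\to\infty$ as $|z|\to\infty$. So for large $|z|$ we have $\int_{\zeta_v(z)}^{n(z)}dy/f(y)=v$ for all $v\le t$. In other words,
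\be\label{eq:psi}\psi(v):=\zeta_{t-v}(z),\quad0\le v\le t,\qquad\text{solves}\qquad\psi'=f(\psi),\quad\psi(t)=n(z).\ee
The function $\psi$ is positive, increasing and convex.

A {\it path with $N$ jumps} consists of sites $z_0,\dots,z_N$ with $|z_i-z_{i-1}|\le R$, and times $0=s_0\le s_1\le\dots\le s_{N+1}$. The path is at $z_i$ during $[s_i,s_{i+1}]$, and its {\it duration} is $s_{N+1}$. Define
\[\eta_s(z):=\sup\Big\{\sum_{i=0}^N\big[B_{s_{i+1}}(z_i)-B_{s_i}(z_i)\big]-N\Big\},\qquad\xi_s(z):=\log U_0(z)+\eta_s(z).\]
The supremum is over all paths with $z_0=z$ and duration at most $s$. Both quantities are non-decreasing in $s$.

\begin{lemma}\label{lem:holder}
For each $T>0$ there is an a.s.\ finite random variable $H$ with the following property. For every path of duration at most $T$ which starts or ends at $0$, and all $v_i\in[s_i,s_{i+1}]$,
\[\sum_{i=0}^N|B_{v_i}(z_i)-B_{s_i}(z_i)|\le H(N+1)^{7/8}.\]
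\end{lemma}

\begin{proof}
The $\frac14$-H\"older seminorms of the $B(z)$ on $[0,T]$ are identically distributed and have all moments. By the Borel--Cantelli lemma they are bounded by $H_0(1+|z|)^{1/8}$, with $H_0$ a.s.\ finite. Now use $|z_i|\le RN$ and $\sum_i(s_{i+1}-s_i)^{1/4}\le T^{1/4}(N+1)^{3/4}$.
\end{proof}

\begin{lemma}\label{lem:BC}
All the $\xi_s(z)$ are a.s.\ finite. If $s,t>0$ and $s+t<T_*$, then almost surely $\zeta_t(z)-\xi_s(z)\to\infty$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:holder} shows that $\eta_s(0)<\infty$, and the law of $\eta_s(z)$ does not depend on $z$. We use Gaussian concentration \cite{Bor} in the following form. If a countable supremum of jointly Gaussian variables, with arbitrary means and variances at most $s$, is a.s.\ finite with median $\mu$, then it exceeds $\mu+a$ with probability at most $e^{-a^2/(2s)}$ for $a\ge0$. This applies to $\eta_s(z)$, since by continuity we may restrict the supremum to rational times.

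Choose $s'>s$ with $s'+t<T_*$, and let $a_z=\log(h_t(z)/U_0(z))$. Then $a_z\to\infty$. For any constant $A$ and all large $|z|$,
\[\bP\big(\zeta_t(z)-\xi_s(z)<A\big)=\bP\big(\eta_s(z)>a_z-A\big)\le e^{-(a_z-A-\mu)^2/(2s)}\le e^{-a_z^2/(2s')}.\]
The sum of the right side over $z$ is $\Sigma(s',t)<\infty$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

Fix $T>0$ and $\epsilon\in(0,1]$, and let
\[g(y):=e+(1+\epsilon)f(y+1).\]
A {\it barrier} for the site $z$ is a continuous function $\theta$ on $[0,T]$ such that
\be\label{eq:barrier}\xi_s(z)+\int_0^sg(\theta_v)\,dv\le\theta_s-1\quad\text{for all }s\le T.\ee
Its {\it cost} is $\int_0^Tg(\theta_v)\,dv$. Every site has a barrier, namely the solution of $\theta'=g(\theta)$ with $\theta_0=\xi_T(z)+1$. This solution is global because $\int^\infty dy/g(y)=\infty$. We can now state the main result of the section.

\begin{proposition}\label{prop:finite}
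Suppose that, almost surely, all but finitely many sites $z$ have a barrier of cost at most $n(z)/(5R)$. Then $\tau\ge T$ a.s.
\end{proposition}

\begin{proof}
Fix a realization of the noise, and choose a barrier $\theta^z$ for every site, with cost at most $n(z)/(5R)$ when $|z|$ is large. By Corollary \ref{cor:spread}(a), it is enough to bound $V^J_T(0)$ uniformly in $J$. Fix $J$ with $V^J_T(0)\ge1$. For $z\in\Lambda_J$, the functions
\[Y_s(z):=\log V^J_s(z),\qquad\lambda_s(z):=e+\min\big\{\epsilon f(Y_s(z)+1),\,\sqrt{|z|}\big\}\]
are finite and continuous in $s$.

{\it Step 1: construction of the path.} Say that $z$ is {\it fed} by $w$ at time $s$ if $|w-z|\le R$ and $V^J_s(w)\ge\lambda_s(z)V^J_s(z)$. Such a $w$ lies in $\Lambda_J$, and the set of times at which $z$ is fed is closed.

Start from the origin at time $T$. Go back to the latest time, not after the current one, at which the current site is fed. Move to a site which feeds it, and repeat. If there is no such time, go back to time $0$ and stop.

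This procedure terminates. Otherwise the times of the moves would converge, and the changes of $Y$ between moves would tend to $0$ by uniform continuity. Each move raises $Y$ by at least $1$, so $Y$ would be unbounded on $[0,T]\times\Lambda_J$, which is impossible.

Read forwards in time, the result is a path $z_0,\dots,z_N=0$ of duration $T$. At its jumps,
\be\label{eq:jump}Y_{s_i}(z_i)\le Y_{s_i}(z_{i-1})-\log\lambda_{s_i}(z_i),\qquad1\le i\le N.\ee
During $(s_i,s_{i+1})$ the site $z_i$ is not fed, so $\sum_wp(w-z_i)V^J_s(w)\le\lambda_s(z_i)V^J_s(z_i)$ there. It\^o's formula for $Y(z_i)$ then gives, for $v\in[s_i,s_{i+1}]$,
\be\label{eq:hold}
Y_v(z_i)-Y_{s_i}(z_i)\le B_v(z_i)-B_{s_i}(z_i)+\int_{s_i}^v\big[f(Y_s(z_i))+\lambda_s(z_i)\big]ds .
\ee
The formula for $Y(z)$ holds for all sites and times simultaneously, so it does not matter that the path is not adapted. The integrand in \eqref{eq:hold} is at most $g(Y_s(z_i))$.

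{\it Step 2: the path stays below the barrier.} Let $y_s=Y_s(z_i)$ for $s\in[s_i,s_{i+1})$, and let $y_T=Y_T(0)\ge0$. Summing \eqref{eq:jump} and \eqref{eq:hold}, and using $\log\lambda\ge1$, we get
\[y_s\le\xi_s(z_0)+\int_0^sg(y_v)\,dv,\qquad s\le T .\]
Let $\theta=\theta^{z_0}$, and suppose that $y\le\theta$ on $[0,s')$ for some $s'\in[0,T]$. As $g$ is non-decreasing, continuity of the integrals gives $\int_0^sg(y_v)\,dv\le\int_0^sg(\theta_v)\,dv+1$ for all $s$ near $s'$. By \eqref{eq:barrier}, $y_s\le\theta_s$ for these $s$. It follows that $y\le\theta$ on all of $[0,T]$. In particular
\be\label{eq:below}Y_T(0)\le\theta^{z_0}_T .\ee
It remains to bound $r:=|z_0|$ uniformly in $J$. Suppose that $r$ is large. In what follows, the $o(\cdot)$ terms refer to $r\to\infty$; they may depend on the noise but not on $J$.

{\it Step 3: an upper bound on the total loss at the jumps.} By Step 2, $\int_0^Tg(y_v)\,dv\le r\log r/(5R)$. Let $M=\log\|U_0\|_\infty$. Sum \eqref{eq:jump} and \eqref{eq:hold} once more, now using Lemma \ref{lem:holder} and $y_T\ge0$:
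\[N\le\sum_{i=1}^N\log\lambda_{s_i}(z_i)\le M+H(N+1)^{7/8}+\frac{r\log r}{5R}.\]
For large $r$ this forces $N\le r\log r$, and then
\be\label{eq:loss}\sum_{i=1}^N\log\lambda_{s_i}(z_i)\le\frac{r\log r}{5R}+o(r).\ee

{\it Step 4: a lower bound on the same quantity.} Let $y_*=\sup\{y:\epsilon f(y+1)\le\sqrt r\}$. For large $r$ we have $y_*\in[0,\infty]$. Call the $i$th jump {\it low} if $Y_{s_i}(z_i)\le y_*$. To count the low jumps, we follow $\widehat Y=Y\wedge(y_*+1)$ along the path. It starts at a value at most $M$ and ends at a nonnegative value. By \eqref{eq:jump}, it never increases at a jump, and it drops by at least $1$ at each low jump.

Let $v_i$ be the first time in $[s_i,s_{i+1}]$ at which $Y(z_i)\ge y_*+1$, with $v_i=s_{i+1}$ if there is none. The increment of $\widehat Y(z_i)$ over $[s_i,s_{i+1}]$ is at most $Y_{v_i}(z_i)-Y_{s_i}(z_i)$. For $s\in[s_i,v_i)$ we have $f(Y_s(z_i))\le\sqrt r/\epsilon$ and $\lambda_s(z_i)\le e+\sqrt{RN}$. By \eqref{eq:hold} and Lemma \ref{lem:holder}, the number of low jumps is therefore at most
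\[M+H(N+1)^{7/8}+T\big(\sqrt r/\epsilon+e+\sqrt{RN}\big)=o(r).\]

On the other hand, $N\ge r/R$, and $|z_i|\ge\sqrt r$ for all $i\le(r-\sqrt r)/R$. So at least $r/R-o(r)$ jumps are not low and have $|z_i|\ge\sqrt r$. Each of them has $\lambda_{s_i}(z_i)\ge r^{1/4}$. Hence
\[\sum_{i=1}^N\log\lambda_{s_i}(z_i)\ge\Big(\frac1{4R}-o(1)\Big)r\log r .\]
This contradicts \eqref{eq:loss} once $r$ exceeds some $r_0$ which does not depend on $J$. By \eqref{eq:below}, we conclude that $\log U_T(0)\le0\vee\max_{|z|\le r_0}\theta^z_T<\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm:osgood} and \ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:osgood}]
We have $\tau\ge T$ on $A_T$, so the statements for $T_0>0$ follow from Proposition \ref{prop:bounded}. To prove $\tau\le T_0$, let $s>T_0$, $t>0$ and $T>s+t$. Choose $h$ with $\int_h^\infty du/b(u)\le t$. For every $\epsilon>0$ we have $\log^2(h/u)\le(1+\epsilon)\log^2u+C_{\epsilon,h}$. Since $s>T_0$, it follows that
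\[\sum_x\exp\Big(-\frac{\log^2(h/U_0(x))}{2s}\Big)=\infty .\]
By Proposition \ref{prop:SDE} with $w=\infty$, the probabilities of the independent events $\{\sup_{v\le T}X_v(x)=\infty\}$ have an infinite sum. Almost surely one of these events occurs. Then $\tau\le T$ by \eqref{eq:compare} and \eqref{eq:sup}. Now let $T\downarrow T_0$.
\end{proof}

To verify \eqref{eq:radial}, call its right side $\alpha$. If $s<\alpha$, the terms in \eqref{eq:T0} are eventually at most $|x|^{-d-\epsilon}$ for some $\epsilon>0$, and the sum converges. If $s>\alpha$, there are $\epsilon\in(0,d)$ and $r_k\to\infty$ with $\log^2u(r_k)\le2s(d-\epsilon)\log r_k$. For large $k$, monotonicity shows that every term with $|x|\le r_k$ is at least $r_k^{-d+\epsilon}$. So the sum diverges.

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $b\equiv0$ then $\tau=T_*=\infty$, so assume $b\not\equiv0$. The additional hypothesis in the theorem says that $f(y)/y\to\infty$.

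{\it Upper bounds.} Suppose $\Sigma(s,t)=\infty$. The sites with $\zeta_t(z)>n(z)/2$ contribute a finite amount to this sum. For any other site with $n=n(z)>0$, we have
\[t\ge\int_{n/2}^n\frac{dy}{f(y)}\ge\frac n{2f(n)} .\]
With $L$ as in Corollary \ref{cor:spread}(b), it follows that
\[\int_{\zeta_t(z)}^{(L+1)n}\frac{dy}{f(y)}\le t+\frac{Ln}{f(n)}\le t',\qquad t':=(1+2L)t .\]
If $f(y)/y\to\infty$, the same bound holds with any fixed $t'>t$, for all large $|z|$.

Let $T'>T>s+t'$. Apply Proposition \ref{prop:SDE} at these sites, with $t'$ in place of $t$, $h=h_t(z)$ and $w=|z|^{(L+1)|z|}$. By \eqref{eq:compare} and the second Borel--Cantelli lemma, almost surely $\sup_{v\le T}U_v(z)\ge|z|^{(L+1)|z|}$ for infinitely many $z$. Corollary \ref{cor:spread}(b) gives $U_{T'}(0)=\infty$. Thus $\tau\le s+t'$ a.s. This proves $\tau\le(1+2L)T_*$ in general, and $\tau\le T_*$ when $f(y)/y\to\infty$.

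{\it Lower bounds.} Replacing $U_0(x)$ by $U_0(x)\vee e^{-|x|}$ cannot increase $\tau$. It increases each $\Sigma(s,t)$ by at most a finite amount, so it cannot decrease $T_*$. We may therefore assume $U_0>0$ and use Section \ref{sec:path}.

Let $T>0$ satisfy $(1+11R)T<T_*$. Take $\epsilon=1$ and $t=11RT$, and let $\psi$ be as in \eqref{eq:psi}. For $\theta_s=\psi(2s)-1$ we have
\[\int_0^sg(\theta_v)\,dv=es+\psi(2s)-\psi(0).\]
So $\theta$ is a barrier for $z$ as soon as $\xi_T(z)+eT+2\le\psi(0)=\zeta_t(z)$. By Lemma \ref{lem:BC}, this holds for all but finitely many $z$. Since $\psi$ is convex and positive, the cost is at most
\[eT+\frac{2T}t\,\psi(t)=eT+\frac{2n(z)}{11R},\]
which is less than $n(z)/(5R)$ for large $|z|$. Proposition \ref{prop:finite} gives $\tau\ge T$. Hence $\tau\ge T_*/(1+11R)$ a.s.

Finally, suppose that $f(y)/y\to\infty$, and let $0<T<T_*$. Choose $\epsilon\in(0,1]$ with $t:=(1+2\epsilon)T+3\epsilon<T_*$, and let $\psi$ be as in \eqref{eq:psi}. Apply Lemma \ref{lem:BC} to the finitely many pairs $(k\epsilon,\,t-k\epsilon)$ with $1\le k\le1+T/\epsilon$. For all but finitely many $z$, we get $\xi_{k\epsilon}(z)\le\psi(k\epsilon)$ for all these $k$. By monotonicity,
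\[\xi_s(z)\le\psi(s+\epsilon)\quad\text{for all }s\le T .\]
We have $\psi(v+\epsilon)\ge\epsilon f(\psi(v))$, and $\psi(0)\to\infty$ as $|z|\to\infty$. Hence $\psi(v)/\psi(v+\epsilon)\to0$ as $|z|\to\infty$, uniformly in $v\in[0,t-\epsilon]$. Take $\theta_s=\psi\big((1+2\epsilon)s+2\epsilon\big)-1$. Then, uniformly in $s\le T$, we have $\theta_s\to\infty$ and
\[\xi_s(z)+\int_0^sg(\theta_v)\,dv\le\psi(s+\epsilon)+eT+\frac{1+\epsilon}{1+2\epsilon}(\theta_s+1)=\Big(\frac{1+\epsilon}{1+2\epsilon}+o(1)\Big)\theta_s .\]
So $\theta$ is a barrier for all large $|z|$. Its cost is at most $eT+\psi(t-\epsilon)=o(n(z))$. Proposition \ref{prop:finite} gives $\tau\ge T$, and therefore $\tau\ge T_*$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
Let $\beta=\liminf_{r\to\infty}\int_{\sqrt{\log r}}^rdy/f(y)$. We must show that $T_*=\alpha+\beta$. Since $f(y)/y\to\infty$, we have $\int_y^{Ay}dv/f(v)\to0$ as $y\to\infty$, for every $A>0$. Substituting $r\log r$ for $r$, we see that
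\[\beta=\liminf_{r\to\infty}\int_{A\sqrt{\log r}}^{r\log r}\frac{dy}{f(y)}\quad\text{for every }A>0 .\]
If $t<\beta$, this gives $\zeta_t(z)/\sqrt{\log|z|}\to\infty$, so $\Sigma(s,t)<\infty$ for all $s$. If $0<s<\alpha$, then $\Sigma(s,t)<\infty$ for all $t$, because $h_t\ge1$ and $U_0(z)\to0$. Hence $T_*\ge\alpha+\beta$.

Now let $s>\alpha$ and $t>\beta$. Choose $A>0$ with $d':=(A+\sqrt{2d\alpha})^2/(2s)<d$. There are $r_k\to\infty$ such that $\zeta_t(z)\le A\sqrt{\log r_k}$ whenever $|z|\le r_k$. Each site with $r_k/2\le|z|\le r_k$ then contributes at least $r_k^{-d'-o(1)}$ to $\Sigma(s,t)$. So the sum diverges, and $T_*\le\alpha+\beta$.
\end{proof}

\begin{remark}\label{rem:long}
Let $U_0\equiv1$ and $b(u)=u\log u\log\log u$ for large $u$, with $b(u)/u$ non-decreasing. Then $T_*=\infty$. Suppose, however, that $p(z)\ge c|z|^{-a}$ for all $z\ne0$. With chains of one step, the proof of Corollary \ref{cor:spread}(b) gives the factor $|z|^{-a-3}$ in place of $|z|^{-L|z|}$. For any $s>0$, apply Proposition \ref{prop:SDE} with $h=\exp\sqrt{s\log|z|}$ and $w=|z|^{a+4}$. Here $\int_h^wdu/b(u)\to\log2$, and the lower bounds $c|z|^{-1/2}$ are not summable. As above, $\tau\le\log2$ a.s. So Theorem \ref{thm:general} fails for such walks.
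\end{remark}

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

The drift will be a staircase. Staircase nonlinearities were used by Laister, Robinson and Sier\.z\k{e}ga \cite{LRS} for deterministic equations with unbounded data. Here each steep part spreads a large value over very many sites. At one of these sites, the noise then carries the solution across the next flat part.

Let $\delta_n=2^{-n}$. The numbers
\[\epsilon_n:=\bP\Big(\min_{0\le u\le v\le\delta_n}\cE_{u,v}(0)<\tfrac12\Big)\]
are summable. For each $n$, the variables $I_n(z):=\int_{2\delta_n}^{3\delta_n}\cE_{v,3\delta_n}(z)\,dv$ are i.i.d.\ with unbounded support. Choose $r_n$ so that
\be\label{eq:rn}\bP\Big(\max_{|z|\le r_n}I_n(z)<4\Big)\le2^{-n}.\ee
With $\Gamma$ as in Corollary \ref{cor:spread}(a), define the strictly positive variables
\[G_n:=\min_{|z|\le r_n}\Big[\Gamma_{\delta_n,2\delta_n}(z,0)\min_{2\delta_n\le v\le3\delta_n}\cE_{2\delta_n,v}(z)\Big],\qquad G_n':=\min_{|z|\le r_1+\dots+r_n}\Gamma_{0,\delta_n}(0,z).\]
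None of these objects depends on the drift. Let $a_1=1$, and choose $a_{n+1}\ge4a_n$ so large that
\be\label{eq:an}\bP(G_n\delta_na_{n+1}<4a_n)\le2^{-n},\qquad\bP(G_n'a_{n+1}<n)\le2^{-n}.\ee
Let $b(u)=u$ on $[0,1]$ and $b=a_{n+1}$ on $[2a_n,a_{n+1}]$, and interpolate linearly on each $[a_n,2a_n]$. Then $b$ is non-decreasing and locally Lipschitz. Each flat part contributes at least $\frac12$ to $\int du/b(u)$, so \eqref{eq:osgood} fails.

Suppose that $U_0(0)\ge4a_n$. Outside an event of probability at most $\epsilon_n+2^{1-n}$, we deduce the following, in order, from \eqref{eq:super}, \eqref{eq:rn} and \eqref{eq:an}.
\begin{enumerate}[(i)]
\item We have $U_v(0)\ge2a_n$ for $v\le\delta_n$. So $b(U_v(0))\ge a_{n+1}$ for these $v$, and $U_{\delta_n}(0)\ge\delta_na_{n+1}/2$.
\item We have $U_v(z)\ge G_n\delta_na_{n+1}/2\ge2a_n$ for all $|z|\le r_n$ and $v\in[2\delta_n,3\delta_n]$.
\item We have $U_{3\delta_n}(z)\ge a_{n+1}I_n(z)$ for all $|z|\le r_n$. Hence $U_{3\delta_n}(z)\ge4a_{n+1}$ for at least one such $z$.
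\end{enumerate}
The exceptional event depends only on the Brownian increments on $[0,3\delta_n]$. So the same argument can be started at any time $s$, from any $\mathcal F_s$-measurable site at which $U_s\ge4a_n$.

To prove (a), we may assume by translation that $U_0(0)>0$. Given $t>0$, choose $n_0$ with
\[\sum_{n\ge n_0}(\epsilon_n+3\cdot2^{-n})\le\tfrac12,\qquad\sum_{n\ge n_0}4\delta_n\le t/2 .\]
Put $t_{n_0}=t/2$ and $t_{n+1}=t_n+3\delta_n$. Since $U_{t/2}(0)\ge\cE_{0,t/2}(0)U_0(0)$, the event $\{U_{t/2}(0)\ge4a_{n_0}\}$ has positive probability. Conditionally on it, with probability at least $\frac12$, the following holds for every $n\ge n_0$. By iterating (i)--(iii), some site within distance $r_1+\dots+r_n$ of the origin has $U_{t_{n+1}}\ge4a_{n+1}$. By the second bound in \eqref{eq:an}, shifted in time, $U_{t_{n+1}+\delta_n}(0)\ge n$. All these times are at most $t$, so $U_t(0)=\infty$ by \eqref{eq:sup}.

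For (b), there are $a>0$ and an infinite set $F$ with $U_0\ge a\one_F$. Fix $t>0$, and let $E_x$ be the event that the minimal solution started from $a\one_{\{x\}}$ blows up by time $t$. By comparison, $E_x\subset\{\tau\le t\}$ for $x\in F$. The events $E_x$ are translates of $E_0$, and $\bP(E_0)>0$ by (a). An i.i.d.\ field is mixing, so $\bP(E_x\cap E_y)\to\bP(E_0)^2$ as $|x-y|\to\infty$. For any $k$ we can therefore choose $x_1,\dots,x_k\in F$ so far apart that $\sum_i\one_{E_{x_i}}$ has variance at most $k$. Chebyshev's inequality gives
\[\bP(\tau>t)\le\frac1{k\,\bP(E_0)^2}.\]
Let $k\to\infty$ and then $t\downarrow0$. \qed

\end{document}
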